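\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{case-one}{Case 1}
\newtheorem*{case-two}{Case 2}
\newenvironment{subproof}{\proof[Proof of Claim]}{\endproof}
\newcommand{\Z}{\mathbb{Z}}

\title{Even Cycle Lengths in Large Cubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C38 (Primary), 05C40, 05C83 (Secondary)}
\keywords{cycle lengths, cubic graphs, connectivity, necklaces}

\begin{document}

\begin{abstract}
  A graph is $k$-rich if it has cycles of all even lengths modulo $k$. Lyngsie
  and Merker proved, for odd $k$, that every sufficiently large $3$-connected
  cubic graph is $k$-rich. We prove this for every $k$, using the necklaces of
  Geelen and Joeris. We also show that, once $k$ is large, no residue modulo $k$
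  is forced in large $2$-connected cubic graphs.
\end{abstract}

\maketitle

\section{Introduction}

We determine, for every $k$, which cycle lengths modulo $k$ must occur in a
large $3$-connected cubic graph. After stating the result we describe the
necklaces on which the proof rests, and then we turn to $2$-connected graphs.

A graph is \emph{$k$-rich} if, for each integer $j$, it has a cycle whose length
is congruent to $2j$ modulo $k$. When $k$ is odd this asks for every residue.
When $k$ is even it asks for every residue that a bipartite graph can have.

\begin{theorem}\label{thm:main}
  For each positive integer $k$, every sufficiently large $3$-connected cubic
  graph is $k$-rich.
\end{theorem}

Bollob\'as~\cite{Bol} and Thomassen~\cite{Th1} showed that large minimum degree
makes a graph $k$-rich, and Gao, Huo, Liu and Ma~\cite{GHLM} proved Thomassen's
conjecture that minimum degree $k+1$ is enough. For cubic graphs,
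Thomassen~\cite{Th2} proved that large girth suffices. Lyngsie and
Merker~\cite{LM} removed the girth condition when $k$ is odd, by proving that
case of Theorem~\ref{thm:main}. The case $k=4$ follows from a theorem of Gao, Li,
Ma and Xie~\cite{GLMX}. To our knowledge the problem for general even $k$ has
remained open. Our proof does not use the result of~\cite{LM}, so it also gives a
new proof for odd $k$. The graphs $K_{3,n}$ show that ``cubic'' cannot simply be
dropped.

\subsection*{Necklaces}
Geelen and Joeris~\cite{GJ} showed that a large highly-connected set gives rise
to a \emph{necklace}: a long sequence of connected subgraphs, called beads, with
a prescribed number of disjoint paths running through them. We look for a
necklace in which two paths can cross each bead in several ways, with different
total lengths. A cycle that runs out and back along the necklace then has an
independent choice in each bead. Stringing many local choices along one cycle is
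also the basis of the proof in~\cite{LM}.

For even $k$ we must in addition control the parity of the cycle, and here the
exact number of paths in the necklace matters. The results of~\cite{GJ}, applied
to $5$-connected sets, leave two possibilities. Either there is a long necklace
with three paths, or there is a long necklace with two paths that is joined to
the rest of the graph only at its ends. In the first case the spare path supplies
the choices (Section~\ref{sec:jumps}). In the second case we show that only two
kinds of indecomposable bead, with two and four vertices, fail to supply them
(Section~\ref{sec:prime}). Necklaces made of those two beads are handled directly
(Section~\ref{sec:main}).

\subsection*{Lower connectivity}
Lyngsie and Merker~\cite{LM} constructed large $2$-connected cubic graphs with no
cycle of length $m$ modulo $k$, whenever $m$ and $k$ are divisible by $3$ and
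$k\geq 12$. We show that, for large $k$, no divisibility condition is needed.

\begin{theorem}\label{thm:two}
  There is an integer $k_0$ such that, for all integers $k\geq k_0$ and $m$,
  there are arbitrarily large $2$-connected cubic graphs with no cycle of length
  $m$ modulo $k$.
\end{theorem}

The construction is in Section~\ref{sec:two}. It does not decide the remaining
pairs $(m,k)$ with $k<k_0$.

\section{Preliminaries}

This section fixes notation and collects the results that we quote. Graphs are
finite and simple, and $|P|$ is the number of edges of a path $P$. Until the end
of Section~\ref{sec:main}, $G$ is a $3$-connected cubic graph and $k\geq 2$ is
fixed. In Sections~\ref{sec:frames} and~\ref{sec:jumps}, ``many'' means a number
that tends to infinity with the size of the structure assumed to exist.

\subsection*{Cuts}
For $Y\subseteq V(G)$, let $\delta(Y)$ be the set of edges with exactly one end
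in $Y$. Thus $|\delta(Y)|\geq 3$ whenever $\emptyset\neq Y\neq V(G)$.

Chiba, Ota and Yamashita~\cite{COY}, extending results of Bondy and
Vince~\cite{BV} and Fan~\cite{Fan}, proved the following. Let $x,y,z$ be distinct
vertices in a $2$-connected graph with at least four vertices, and suppose that
all other vertices have degree at least three. Then there are two paths from $x$
to $y$ whose lengths differ by one or two. We use this in the following form.

\begin{lemma}\label{lem:threecut}
  Let $Y\subseteq V(G)$ with $|Y|>1$ and $|\delta(Y)|=3$. For any two edges of
  $\delta(Y)$, there are two paths in $G[Y]$ between their ends whose lengths
  differ by one or two.
\end{lemma}

\begin{proof}
  Since $G$ has no edge-cut of size at most two, the three edges have distinct
  ends in $Y$, and $G[Y]$ is $2$-connected. Either $G[Y]$ is a triangle or the
  theorem above applies.
\end{proof}

\subsection*{Paths}
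In a graph of maximum degree three, edge-disjoint paths cannot share a vertex
that is internal to both. Let $M$ be a connected graph of maximum degree three
and let $t$ be a vertex of degree two. Two leaves of $M$ are \emph{parallel} if a
single edge separates both of them from $t$. Among the edges that separate a leaf
from $t$, the one nearest to $t$ is its \emph{last edge}. Two leaves are parallel
exactly when they have the same last edge, so this is an equivalence relation. By
Menger's Theorem, two non-parallel leaves are joined to $t$ by paths that meet
only at $t$.

A \emph{fan} from a vertex $v$ to a subgraph $F$ not containing $v$ is a set of
paths from $v$ to $F$ that meet each other only at $v$ and meet $F$ only at their
ends. We need Perfect's form of Menger's Theorem~\cite{Per}: in a $3$-connected
graph, if $F$ has at least three vertices and some two-path fan from $v$ to $F$
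ends at $u$ and $w$, then some three-path fan has $u$ and $w$ among its ends.

Given disjoint directed paths, we say that disjoint subgraphs $H_1,H_2,\ldots$
are \emph{in series} if, on each of the paths and for all $i<j$, the vertices of
$H_i$ precede those of $H_j$.

\subsection*{Bridges}
A \emph{bridge} of a subgraph $F$ is either an edge not in $F$ with both ends in
$F$, or a component of $G-V(F)$ together with its edges to $F$. Its
\emph{attachments} are its vertices in $F$. The next result is attributed to
Tutte; see \cite[Lemma 2.2]{KNTW} or \cite[Lemma 3.3]{FKMPW}.

\begin{lemma}\label{lem:stable}
  Let $H$ be a connected simple graph with at least four vertices and no vertex
  of degree two. If $G$ contains a subdivision of $H$, then it contains one in
  which no bridge has all of its attachments in a single subdivided edge.
\end{lemma}

\subsection*{Highly-connected sets}
We need the following consequence of the work of Geelen and Joeris.

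\begin{theorem}\label{thm:GJ}
  For each $n$ there is an integer $w$ such that every cubic graph has either
  \begin{enumerate}[(i)]
  \item three disjoint paths and $n$ connected subgraphs in series, each meeting
    all three paths, or
  \item a tree-decomposition of width at most $w$ and adhesion at most four.
  \end{enumerate}
\end{theorem}

Indeed, by \cite[Theorem 1.2]{GJ}, a graph with no large $5$-connected set
satisfies (ii). By \cite[Theorem 8.5]{GJ}, a graph with a large $5$-connected set
contains a long nearly-balanced necklace with parameter $5$. A cubic graph has no
vertex that can be a hub of a long necklace, so three disjoint paths run through
the beads, which gives (i).

\section{Necklaces}\label{sec:necklaces}

In this section we define the necklaces that we use, all of which have two
paths, and explain how they produce cycles.

A \emph{bead} is a connected subgraph $B$ of $G$ together with two \emph{left
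edges} and two \emph{right edges}. These are four distinct edges, each with
exactly one end in $B$, and those ends are the left and right \emph{terminals}.
A \emph{passage} is a pair of disjoint paths in $B$ joining the two left
terminals to the two right terminals, in either pairing. We require that a
passage exists. Its \emph{length} is its total number of edges. A
\emph{necklace} is a sequence of disjoint beads in which the right edges of each
bead are the left edges of the next.

A bead is \emph{supple} if the differences between the lengths of its passages
generate a subgroup of $\Z_k$ that contains $2$.

\begin{lemma}\label{lem:supple}
  If $G$ has a necklace with at least $2k2^k+3$ supple beads, then $G$ is
  $k$-rich.
\end{lemma}

\begin{proof}
  Fix a passage in each bead. These combine to form two disjoint paths $P$ and
  $P'$. Choose three beads so that at least $k2^k$ supple beads lie between the
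  first and second, and also between the second and third. In each of the three,
  take a path from $P$ to $P'$. We obtain a theta subgraph, and one of its three
  cycles, say $Z$, is even.

  The cycle $Z$ meets at least $k2^k$ supple beads in exactly their fixed
  passages. Replacing any of these by other passages again gives a cycle. Each of
  these beads offers a set of changes in length, which is a subset of $\Z_k$, and
  some $k$ of them offer the same set $S$. Every element of the subgroup
  generated by $S$ is a sum of at most $k$ elements of $S$. That subgroup
  contains $2$, so we obtain every even length modulo $k$.
\end{proof}

A set $X\subseteq V(G)$ is a \emph{closed bead} if $G[X]$ is a bead whose left
and right edges make up all of $\delta(X)$. For $Y\subseteq X$, let $\kappa(Y)$
count the edges between $Y$ and $X-Y$, the left edges with an end in $X-Y$, and
the right edges with an end in $Y$. By Menger's Theorem, the existence of a
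passage is equivalent to $\kappa(Y)\geq 2$ for all $Y\subseteq X$. A set with
four boundary edges that has a passage is automatically connected, since $G$ has
no edge-cut of size two.

A closed bead $X$ is \emph{prime} if $\kappa(Y)\geq 3$ whenever
$\emptyset\neq Y\neq X$. Suppose instead that $\kappa(Y)=2$ for such a set $Y$.
Since $|\delta(Y)|\geq 3$ and $|\delta(X-Y)|\geq 3$, both counted edges join $Y$
to $X-Y$. So $Y$ and $X-Y$ form a necklace of two closed beads. Repeating this
splits any closed bead into a necklace of prime beads, which we call its
\emph{prime parts}.

Two prime beads are special. A \emph{bar} is a pair of adjacent vertices, each of
which is both a left and a right terminal. A \emph{cross} is a $4$-cycle in which
both left terminals are adjacent to both right terminals. They are not supple in
general, but they do offer a choice to a single path.

\begin{lemma}\label{lem:zigzag}
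  Let $Y$ be a closed bead whose prime parts are bars and crosses. Let $x$ be a
  left terminal and $y$ a right terminal. Then $G[Y]$ has two paths from $x$ to
  $y$ whose lengths differ by two, unless $Y$ is a single bar, or $Y$ consists of
  two bars and $x$ and $y$ are opposite vertices of that $4$-cycle.
\end{lemma}

\begin{proof}
  In a cross, each left terminal is joined to each right terminal by paths of
  lengths one and three. If there is no cross, then $G[Y]$ is a ladder, and a
  path from $x$ to $y$ can use any set of bars whose size has the appropriate
  parity.
\end{proof}

\section{Frames}\label{sec:frames}

Here we turn the two outcomes of Theorem~\ref{thm:GJ} into the two structures
that we will analyse.

An \emph{$n$-frame} consists of three disjoint paths $P_1,P_2,P_3$, called
\emph{rails}, and disjoint paths $Q_1,Q'_1,\ldots,Q_n,Q'_n$ in series. Each $Q_j$
joins $P_1$ to $P_2$, and each $Q'_j$ joins $P_2$ to $P_3$. These paths meet the
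rails only at their own ends, and they avoid the ends of the rails. Divide each
rail into $n$ consecutive subpaths so that the $j$th subpaths contain the ends of
$Q_j$ and $Q'_j$. The union of $Q_j$, $Q'_j$ and these three subpaths is the
$j$th \emph{cell}.

Outcome (i) of Theorem~\ref{thm:GJ} gives a large frame. Each connected subgraph
contains paths from one of the three rails to each of the other two, internally
disjoint from the rails. Many subgraphs have the same middle rail, and we take
one path from each of these, alternating between the two kinds.

\begin{lemma}\label{lem:structure}
  For each $n$, if $G$ is sufficiently large, then it contains either an
  $n$-frame or a necklace of $n$ prime closed beads.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:GJ} we may assume that $G$ has a rooted tree-decomposition
  of width at most $w$ and adhesion at most four, where $w$ depends only on $n$.
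  For a node $t$, let $X_t$ be the set of vertices that occur only in bags at $t$
  or its descendants. Then $|\delta(X_t)|\leq 12$. At most $3(w+1)$ children $s$
  of $t$ have $X_s\neq\emptyset$, and these sets cover all but at most $w+1$
  vertices of $X_t$. Moving repeatedly to a child with $X_s$ largest, we obtain a
  strictly nested sequence of many non-empty proper subsets of $V(G)$, each with
  at most $12$ boundary edges.

  Suppose that we have a long nested sequence whose cuts have size at most $q$.
  Divide it into many groups, each of many consecutive sets. If, for every group,
  some set between its first and last members has a cut of size less than $q$,
  then those sets form a long nested sequence with $q$ reduced by one. This
  cannot happen indefinitely. So, for some $q\leq 12$, there are many sets
  $Y_1\subsetneq\cdots\subsetneq Y_m$ with $|\delta(Y_i)|=q$ and with no smaller
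  cut between $Y_1$ and $Y_m$.

  By Menger's Theorem there are $q$ edge-disjoint paths from $Y_1$ to $V(G)-Y_m$.
  Each uses exactly one edge of each $\delta(Y_i)$, and they are vertex-disjoint
  within $Y_m-Y_1$. For $i<j$, every edge leaving $Y_j-Y_i$ lies on one of these
  paths, and each path meets $Y_j-Y_i$ in a subpath or not at all. Hence every
  component of $G[Y_j-Y_i]$ meets at least two of the paths.

  Group the layers $Y_{i+1}-Y_i$ into many blocks, each of $6n$ consecutive
  layers. If every block has a component meeting three of the paths, then many of
  these components meet the same three paths, and we obtain an $n$-frame.
  Otherwise, in some block, each component meets exactly two paths. That block
  has at most six components, so one of them meets at least $n$ layers. Its
  non-empty intersections with the layers form a necklace of closed beads, and we
  split these into prime parts.
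\end{proof}

\section{Jumps}\label{sec:jumps}

The goal of this section is to find many supple beads in a large frame. Using a
connection between two rails in both directions will contribute twice its length,
so we look for connections in which a single edge can be isolated.

\begin{lemma}\label{lem:frame}
  If $n$ is sufficiently large in terms of $k$, and $G$ contains an $n$-frame,
  then $G$ is $k$-rich.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:supple} it suffices to find a necklace with many supple
  beads. We always do so in the following way. We have three disjoint directed
  paths $R_1,R_2,R_3$ and some connections between them, in series. We divide the
  paths and connections into consecutive connected sections. Each section is a
  bead whose left and right edges lie on $R_2$ and $R_3$.

  For a vertex $y$ on $R_h$, let $x(y)$ be its distance along $R_h$ from the
  start. Consider a passage that moves forward along the three paths and changes
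  between them along connections $S_1,\ldots,S_p$, where $S_i$ is traversed from
  $y_i$ to $z_i$. Its length exceeds that of the passage along $R_2$ and $R_3$ by
  \begin{equation}\label{eq:change}
    \sum_{i=1}^{p}\bigl(|S_i|+x(y_i)-x(z_i)\bigr).
  \end{equation}

  A \emph{claw} is a fan of three paths, ending on $R_1$, $R_2$ and $R_3$
  respectively, in which the path to $R_1$ is a single edge.

  \begin{claim}\label{cl:claws}
    If three disjoint paths have many claws in series, then $G$ is $k$-rich.
  \end{claim}

  \begin{subproof}
    We may assume that, modulo $k$, all the claws have the same leg lengths
    $1,\alpha,\beta$ and the same values of $x$ at their three ends. Form
    sections containing three claws each. Write $h\to h'$ for a change from $R_h$
    to $R_{h'}$ through a claw, and use a new claw for each change. By
    \eqref{eq:change}, the sequences
    \[(2\to1,\,1\to2),\qquad(3\to1,\,1\to3),\qquad(2\to1,\,3\to2,\,1\to3)\]
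    alter the length by $2(1+\alpha)$, $2(1+\beta)$ and $2(1+\alpha+\beta)$
    modulo $k$. The sum of the first two minus the third is $2$, so each section
    is supple.
  \end{subproof}

  \begin{claim}\label{cl:rungs}
    Suppose that a section contains $k+1$ paths from $R_1$ to $R_2$, in series
    and internally disjoint from $R_1\cup R_2\cup R_3$, each of length $r$ modulo
    $k$. Then it has two passages whose lengths differ by $2r$ modulo $k$.
  \end{claim}

  \begin{subproof}
    For two of the paths, the difference between the values of $x$ at the two
    ends is the same modulo $k$. Move from $R_2$ to $R_1$ along the first, return
    along the second, and apply \eqref{eq:change}.
  \end{subproof}

  Let $F$ be an $n$-frame chosen as in Lemma~\ref{lem:stable}. If many of the
  paths $Q_j$ are single edges, then Claim~\ref{cl:rungs}, with $R_h=P_h$, gives
  many supple sections. So assume that many $Q_j$ have an internal vertex. For
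  these, let $u_j$ be the end of $Q_j$ on $P_1$, and let $v_j$ be the next vertex
  of $Q_j$. The third edge at $v_j$ belongs to a bridge of $F$ with an attachment
  outside $Q_j$.

  \begin{claim}\label{cl:comb}
    Let $F'$ be the union of an interval of consecutive cells. Suppose that a
    connected subgraph $K$ meets $F'$ only in vertices $v_j$, and has many of
    these as leaves. Then $G$ is $k$-rich.
  \end{claim}

  \begin{subproof}
    A minimal subtree of $K$ containing these leaves has maximum degree three, so
    it has a path through many vertices of degree three. Hence $K$ contains a
    path $R$ and many disjoint paths from $R$ to vertices $v_j$ outside $R$. By
    the Erd\H{o}s--Szekeres Theorem we may assume that they leave $R$ in the
    order of their indices. Together with the corresponding paths $Q_j$, they
    form claws in series on $P_1\cap F'$, $P_2\cap F'$ and $R$. Now apply
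    Claim~\ref{cl:claws}.
  \end{subproof}

  If many of the vertices $v_j$ are attachments of one bridge, then
  Claim~\ref{cl:comb} applies. Otherwise many of them lie in distinct bridges. In
  each such bridge choose a \emph{jump} $J_j$, that is, a path from $v_j$ to an
  attachment $z_j$ outside $Q_j$. After discarding the at most twelve jumps that
  reach an end of a rail, the jumps are disjoint. Let $I_j$ be the interval of
  indices from $j$ to the index of the cell containing $z_j$. Either many of
  these intervals have a common element, or many are pairwise disjoint.

  \begin{case-one}
    Many of the intervals $I_j$ contain an index $s$.
  \end{case-one}

  By symmetry, many of them have $j<s$. Let $K$ be the union of their jumps with
  the part of $F$ on cells $s,\ldots,n$. Apply Claim~\ref{cl:comb} to $K$ and the
  first $s-1$ cells.

  \begin{case-two}
    Many of the intervals $I_j$ are pairwise disjoint.
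  \end{case-two}

  If $z_j$ is an internal vertex of some $Q_i$, extend $J_j$ along $Q_i$ to
  $P_2$. If it is an internal vertex of some $Q'_i$, extend $J_j$ along $Q'_i$ to
  $P_3$. We may assume that all the jumps now end on the same rail, and that all
  the paths $Q_j$ under consideration have the same length $r$ modulo $k$. If the
  jumps end on $P_3$, then the subgraphs $Q_j\cup J_j$ are claws in series, and
  Claim~\ref{cl:claws} applies.

  If they end on $P_2$, we can reroute $P_2$ along $(Q_j-u_j)\cup J_j$. The edge
  $u_jv_j$ then joins the first two rails. If they end on $P_1$, we can reroute
  $P_1$ along $u_jv_j$ and $J_j$. The path $Q_j-u_j$ then joins the first two
  rails and has length $r-1$ modulo $k$. In both situations the rerouting affects
  only the cells indexed by $I_j$.

  Form sections containing $2k+2$ of the intervals each, and reroute in $k+1$
  intervals of each section. The untouched cells keep each section connected. By
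  Claim~\ref{cl:rungs}, each section has passages whose lengths differ by $2r$,
  and also passages whose lengths differ by $2$ or by $2r-2$. So each section is
  supple.
\end{proof}

\section{Prime beads}\label{sec:prime}

We now treat closed beads, where there is no spare path. Comparing the two arcs
of a non-separating cycle, as we do in Claim~\ref{cl:caps}, is an idea of Bondy
and Vince~\cite{BV}; the rerouting that produces the cycle goes back to
Tutte~\cite{Tut}.

\begin{lemma}\label{lem:prime}
  Every prime closed bead is a bar, is a cross, or is supple.
\end{lemma}

\begin{proof}
  Let $X$ be a counterexample with $|X|$ minimum, and let $N=G[X]$. Let $a,b$ be
  the left terminals and $a',b'$ the right terminals. The differences between the
  lengths of passages generate a subgroup $d\Z$ of $\Z$ that does not contain
  $2$. Write $\equiv$ for congruence modulo $d$. Thus all passages have congruent
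  lengths, while $1\not\equiv0$ and $2\not\equiv0$. Left and right play symmetric
  roles.

  We use the minimality of $X$ only as follows.
  \begin{itemize}
  \item[$(*)$] Let $Y\subsetneq X$ be a closed bead, and suppose that fixed paths
    outside $Y$ extend every passage of $Y$ to a passage of $X$. Then the prime
    parts of $Y$ are bars and crosses.
  \end{itemize}
  Indeed, a supple prime part of $Y$ would make $X$ supple.

  \begin{claim}\label{cl:three}
    No passage meets a set $Y\subseteq X$ with $|Y|>1$ and $|\delta(Y)|=3$.
  \end{claim}

  \begin{subproof}
    Such a passage would meet $Y$ in a single path, and Lemma~\ref{lem:threecut}
    would give two passages whose lengths differ by one or two.
  \end{subproof}

  \begin{claim}\label{cl:terminals}
    The four terminals are distinct, and no left terminal is adjacent to a right
    terminal.
  \end{claim}

  \begin{subproof}
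    If $a=a'$, then $X-\{a\}$ has three boundary edges and contains $b$. By
    Claim~\ref{cl:three} it is a single vertex, so $X$ is a bar. Hence the
    terminals are distinct.

    Suppose that $aa'$ is an edge, and let $Y=X-\{a,a'\}$. As left edges of $Y$
    take the edge from $a$ to $Y$ and the left edge at $b$, and define its right
    edges similarly. For $Z\subseteq Y$, the value of $\kappa(Z)$ in $Y$ is one
    less than the value of $\kappa(Z\cup\{a\})$ in $X$. So $Y$ is a closed bead,
    and by $(*)$ its prime parts are bars and crosses.

    Every path from $b$ to $b'$ in $G[Y]$ forms a passage of $X$ with the edge
    $aa'$. So one of the exceptions in Lemma~\ref{lem:zigzag} occurs. If $Y$ is a
    bar, then $X$ is a cross. If $Y$ is a $4$-cycle with $b$ opposite $b'$, then
    $X$ has passages of lengths three and four. Both are impossible.
  \end{subproof}

  In particular, each terminal has degree two in $N$.

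  \begin{claim}\label{cl:caps}
    There are disjoint paths in $N$ from $a$ to $b$ and from $a'$ to $b'$.
  \end{claim}

  \begin{subproof}
    Suppose not. We first show that, up to symmetry, there is a cycle $C$ in $N$
    through $a$ such that $N-V(C)$ has a path from $b$ to a right terminal.

    Since $X$ is prime, Menger's Theorem gives three edge-disjoint paths in $N$
    from $\{a,b\}$ to $\{a',b'\}$, with at most two ending at each terminal. They
    meet only at common ends. If two of them have the same ends, they form the
    required cycle. Otherwise we may name them so that $P_1$ joins $a$ to $a'$,
    $P_0$ joins $a$ to $b'$, and $P_2$ joins $b$ to $b'$. By
    Claim~\ref{cl:terminals}, $P_0$ has an internal vertex. Its two end edges do
    not form a cut of $G$, so there is a further path from the interior of $P_0$
    to $P_1\cup P_2$. This yields either a cycle through $a$ disjoint from $P_2$,
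    or a cycle through $b'$ disjoint from $P_1$.

    Let $U$ be the set of vertices that can reach a right terminal in $N-V(C)$.
    Choose $C$ with $b\in U$ and $|U|$ maximum. Call a vertex of $C-a$
    \emph{live} if it is a right terminal or has a neighbour in $U$. Suppose that
    $I$ is a maximal subpath of $C-a$ with no live vertex. Add to $I$ the
    components of $N-V(C)$ adjacent to it; these contain no terminal. The
    resulting set has at least three boundary edges. So some path, with no edge
    in $C$ and no internal vertex in $V(C)\cup U$, joins $I$ to a vertex of $C-a$
    that is outside $I$ and is not live. Rerouting $C$ along this path releases a
    live vertex and enlarges $U$. Therefore every vertex of $C-a$ is live.

    Form $M$ from $N$ by deleting $E(C)$ and $a$, adding a vertex $t$ adjacent to
    $a'$ and $b'$, and adding a vertex $s$ adjacent to $b$. Then $M$ is
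    connected, and its leaves are $s$ and the vertices of $C-a$. Write
    $C=c_0c_1\cdots c_{\ell-1}c_0$, with $c_0=a$.

    If $c_i$ is not parallel to $s$, then either arc of $C$ from $a$ to $c_i$ can
    be completed to a passage by the same two paths of $M$. Hence
    $2i\equiv\ell$.

    Now suppose that $c_i$, $c_j$ and $s$ are pairwise non-parallel, and that
    $c_h$ is parallel to $s$, where $i<h<j$. Take paths in $M$ from $c_i$ and
    $c_j$ to $t$ that meet only at $t$. They avoid the part of $M$ behind the
    last edge of $s$, and that part contains a path from $b$ to $c_h$. We can
    complete a passage in two ways along $C$: by joining $a$ to $c_i$ and $c_h$
    to $c_j$, or by joining $a$ to $c_j$ and $c_h$ to $c_i$. Thus
    \[i+(j-h)\equiv(\ell-j)+(h-i).\]
    Since $2i\equiv2j\equiv\ell$, this gives $2h\equiv\ell$. So, if there are
    three parallel classes, then $2h\equiv\ell$ for two consecutive values of
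    $h$, and $2\equiv0$. Hence there are at most two classes.

    Let $Y$ consist of $V(C)$ and the vertices of $X$ that lie behind the last
    edges of the classes. Regard $sb$ as the left edge at $b$, and $a't$ and
    $b't$ as the right edges. Then $\kappa(Y)$ counts precisely these last edges.
    As $X$ is prime, $Y=X$. So there are exactly two classes, with last edges
    $a't$ and $b't$. We may assume that $b't$ is the last edge of $s$. Then $b$
    and $b'$ lie in one component $W$ of $N-V(C)$, and $a'\notin W$. Let $W'$ be
    the component containing $a'$, or the empty set if $a'\in V(C)$. Call a
    vertex of $C-a$ \emph{near} if it has a neighbour in $W$, and \emph{far}
    otherwise. Each far vertex equals $a'$ or has a neighbour in $W'$, and at
    least one vertex is far.

    Take $W$ with its edges to $C$, and add a new vertex adjacent to $b$ and
    $b'$. From now on, ``parallel'' refers to this graph and its new vertex. The
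    near vertices are not all parallel. Otherwise their last edge, the left edge
    at $a$ and the right edge at $a'$ would bound a set containing $V(C)$,
    contrary to Claim~\ref{cl:three}.

    Consider two non-parallel near vertices. We can name them $u$ and $u'$ so
    that there are disjoint paths through $W$ from $u$ to $b$ and from $u'$ to
    $b'$. Let $v$ be a far vertex. Then $u$ lies between $u'$ and $v$ on $C-a$.
    For otherwise $C$ has disjoint arcs from $a$ to $u$ and from $v$ to $u'$, and
    these extend to the paths in the claim.

    It follows that all far vertices lie on the same side of any given near
    vertex. So the far vertices form a subpath of $C-a$. Together with $W'$ they
    form a set that has three boundary edges and contains $a'$. By
    Claim~\ref{cl:three}, $a'$ lies on $C$ and is the only far vertex. By
    Claim~\ref{cl:terminals} there are near vertices on both sides of $a'$. Since
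    the near vertices are not all parallel, we can choose $u$ and $u'$ on
    opposite sides of $a'$. This contradicts the previous paragraph.
  \end{subproof}

  Let $T$ and $Q$ be disjoint paths in $N$ from $a$ to $b$ and from $a'$ to $b'$,
  respectively. A \emph{connector} is a path in $N$ from $T$ to $Q$ that meets
  them only at its ends. Any two disjoint connectors extend along $T$ and $Q$ to
  a passage, and the part added in $T$, or in $Q$, depends only on their ends in
  that path. Since $X$ is prime, there are three disjoint connectors.

  \begin{claim}\label{cl:connectors}
    For every choice of $T$ and $Q$, no component of $N-V(T\cup Q)$ meets two
    disjoint connectors.
  \end{claim}

  \begin{subproof}
    Let $P_1,P_2,P_3$ be disjoint connectors, with a vertex $y_h$ marked on each
    $P_h$. Let $[h,h]$ be the length of the passage formed by the two connectors
    other than $P_h$. Write $[h,h]=L_h+L'_h$, where $L_h$ counts the edges before
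    the marked vertices and $L'_h$ counts those after them. Suppose that
    $h\neq h'$ and that a path $S$ joins $y_h$ to $y_{h'}$, internally disjoint
    from $F=T\cup Q\cup P_1\cup P_2\cup P_3$. We can start along $P_{h'}$, move
    to $P_h$ along $S$, and use the remaining connector unchanged. This gives a
    passage of length
    \[[h,h']=L_h+L'_{h'}+|S|.\]
    Call such a path $S$ a \emph{link} if $y_h$ and $y_{h'}$ are internal
    vertices of their connectors. Since $[h,h']+[h',h]-[h,h]-[h',h']=2|S|$, every
    link satisfies $2|S|\equiv0$. In particular, no link is a single edge.

    Suppose that a component meets two disjoint connectors. Either some connector
    avoids that component or none does. In both cases we can choose
    $P_1,P_2,P_3$ so that two of them meet it. Then there is a link, say from
    $u\in V(P_1)$ to $w\in V(P_2)$. Let $v$ be the neighbour of $u$ on it. There
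    is a three-path fan from $v$ to $F$ with ends $u$, $w$ and some vertex $z$,
    and we may take its path to $u$ to be the edge $vu$. The fan lies in $N$,
    because $F$ contains all the terminals. Let $S$ be its path to $w$, and let
    $J$ be its path to $z$.

    If $z$ lies on $T$, $Q$ or $P_2$, then we can replace $P_2$ by a connector
    containing $S\cup J$. The edge $uv$ becomes a link, which is impossible. If
    $z$ lies on $P_1$, then $S$ together with $uv$ is a link, while $S$ alone is
    a link after we reroute $P_1$ along $uv$ and $J$. Hence
    $2(|S|+1)\equiv2|S|$, which is also impossible. Finally, if $z$ lies on
    $P_3$, mark $u$, $w$ and $z$. Then
    \[[2,1]+[1,3]-[2,3]-[1,1]=(|S|+1)+(1+|J|)-(|S|+|J|)=2,\]
    and again $2\equiv0$.
  \end{subproof}

  \begin{claim}\label{cl:matching}
    We can choose $T$ and $Q$ so that $N$ consists of $T$, $Q$ and a perfect
    matching between them.
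  \end{claim}

  \begin{subproof}
    Keeping $Q$ fixed, choose $T$ to maximize the component of $N-V(T)$ that
    contains $Q$. By the rerouting argument in the proof of Claim~\ref{cl:caps},
    every vertex of $T$ has a neighbour in that component. So $T$ is induced and
    $N-V(T)$ is connected. Now keep $T$ fixed and choose $Q$ in the same way.
    Every bridge of $T\cup Q$ in $N$ then has attachments on both paths, and each
    vertex of $T\cup Q$ is an attachment of exactly one such bridge.

    By Claim~\ref{cl:connectors} and Menger's Theorem, each bridge $D$ has an
    edge $g_D$ that separates its attachments on $T$ from those on $Q$. Let $D_T$
    be the set of vertices of $D$, outside $T$, that lie on the $T$-side of
    $g_D$. The \emph{span} of $D$ is the shortest subpath of $T$ containing its
    attachments on $T$.

    Suppose that $D$ has at least two attachments on $T$. Its span cannot contain
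    attachments of two other bridges. For if it did, we could reroute $T$ through
    $D_T$, avoiding the interior of the span. The component containing that
    interior would then meet two disjoint connectors, one starting at each end of
    the span. On the other hand, the span contains an attachment of some other
    bridge $D'$. For if not, the span together with $D_T$ would have three
    boundary edges, contrary to Claim~\ref{cl:three} applied to a passage that
    uses a connector in $D$.

    If $D'$ has an attachment on $T$ outside the span of $D$, then its own span
    contains an attachment of $D$, and therefore of no third bridge. So the union
    $I$ of the two spans contains attachments of $D$ and $D'$ only. Let
    $Y=V(I)\cup D_T\cup D'_T$. This is a closed bead. Its left edges are the two
    edges that continue $I$ at its ends, along $T$ or out of $X$. Its right edges
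    are $g_D$ and $g_{D'}$. By $(*)$, its prime parts are bars and crosses. It
    contains a cycle, so it is not a single bar.

    Since there are three disjoint connectors, some connector avoids both $D$ and
    $D'$. It starts outside $I$, say between $a$ and $I$. Send one path from $a$
    along $T$ and this connector. Send the other from $b$ along $T$, through $Y$,
    and out along $g_D$ or $g_{D'}$. By Lemma~\ref{lem:zigzag}, for one of these
    two exits there are two routes through $Y$ whose lengths differ by two. This
    is a contradiction.

    Thus each bridge has exactly one attachment on $T$ and, by symmetry, exactly
    one on $Q$. As $G$ has no edge-cut of size two, each bridge is an edge.
  \end{subproof}

  Let $T$ and $Q$ have $m$ vertices each, so that $m\geq3$. Suppose that the
  $i$th vertex of $T$ is matched to the $\pi(i)$th vertex of $Q$. The $i$th and
  $j$th matching edges give a passage of length $2m-\Delta(i,j)$, where
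  \[\Delta(i,j)=|i-j|+|\pi(i)-\pi(j)|.\]
  So there is an integer $c$ with $\Delta(i,j)\equiv c$ for all $i\neq j$.

  If $\pi$ is monotone on some $h<i<j$, then
  $\Delta(h,i)+\Delta(i,j)=\Delta(h,j)$, so $c\equiv0$. If $\pi$ is not monotone
  on some $i,i+1,i+2$, then, up to symmetry, $\pi(i)$ lies between $\pi(i+1)$ and
  $\pi(i+2)$. In that case
  \[\Delta(i,i+1)+\Delta(i,i+2)-\Delta(i+1,i+2)=2,\]
  so $c\equiv2$.

  The permutation $\pi$ is not monotone, since that would give both $c\equiv0$
  and $\Delta(1,2)=2$. Hence $c\equiv2$, and $\pi$ is monotone on no triple. By
  the Erd\H{o}s--Szekeres Theorem, $m\leq4$. As $\pi$ is not monotone, some $i$
  has $|\pi(i+1)-\pi(i)|\in\{2,3\}$. Then $\Delta(i,i+1)\in\{3,4\}$, which
  contradicts $c\equiv2$.
\end{proof}

\section{Bars and crosses}\label{sec:main}

It remains to deal with necklaces of the two exceptional beads. For these we may
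have to use a cycle that passes through the necklace only once.

\begin{lemma}\label{lem:exceptional}
  If $G$ contains a sufficiently long necklace of bars and crosses, then $G$ is
  $k$-rich.
\end{lemma}

\begin{proof}
  Any $k+1$ consecutive bars contain cycles of lengths $4,6,\ldots,2k+2$. So we
  may assume that there is a run $S$ of consecutive beads that contains exactly
  $k$ crosses, begins and ends with a cross, and has a bead before it and after
  it. Let $a,b$ be the outer ends of its left edges, and let $a',b'$ be the outer
  ends of its right edges. These four vertices are distinct. Let $D=G-V(S)$. The
  left edges of $S$ do not form a cut, so $D$ has a path from $\{a,b\}$ to
  $\{a',b'\}$.

  Any such path closes, through $S$, to a cycle that uses exactly two vertices of
  each cross. We can lengthen that cycle by two in each of the $k$ crosses
  independently. So it suffices to find an even cycle of this kind. If $S$
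  contains a bar, then we can use either one or both of its vertices, and both
  parities occur. We may therefore assume that $S$ consists of crosses, and that
  every path in $D$ from $\{a,b\}$ to $\{a',b'\}$ has an odd number of vertices.

  Form $D^*$ from $D$ by adding a vertex $s$ adjacent to $a$ and $b$, and a
  vertex $t$ adjacent to $a'$ and $b'$. Every path from $s$ to $t$ in $D^*$ is
  even. The graph $D^*+st$ is cubic and $2$-edge-connected, and hence
  $2$-connected. If $D^*$ had an odd cycle, then two disjoint paths from
  $\{s,t\}$ to that cycle would give paths of both parities from $s$ to $t$. So
  $D^*$ has a bipartition $(A,B)$ with $s,t\in A$. Counting edges gives
  $3|A|-2=3|B|$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $k\geq2$. Let $n$ be large in terms of $k$, and let $G$ be
  large enough for Lemma~\ref{lem:structure}. If $G$ contains an $n$-frame, apply
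  Lemma~\ref{lem:frame}. Otherwise $G$ has a necklace of $n$ prime closed beads.
  If at least $2k2^k+3$ of them are supple, apply Lemma~\ref{lem:supple}. If not,
  then Lemma~\ref{lem:prime} gives a long run of bars and crosses, and
  Lemma~\ref{lem:exceptional} applies.
\end{proof}

\section{Two-connected graphs}\label{sec:two}

We finish with the construction for Theorem~\ref{thm:two}. It is a ladder whose
rungs have nearly prescribed lengths. The idea of varying the depths of pieces
along a spine, so as to avoid one length, was used for trees by Narins,
Pokrovskiy and Szab\'o~\cite{NPS}.

\begin{lemma}\label{lem:depths}
  Let $w\geq1$, let $h=6w+15$, and let $k\geq10h$ and $m$ be integers. There are
  integers $r_j\in\{0,\ldots,12h\}$, for $j\in\Z$, such that, for all $i$ and
  $j$, the number $2(j-i+r_i+r_j)-m$ differs from every multiple of $k$ by more
  than $2w+2$.
\end{lemma}

\begin{proof}
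  Write $k$ as a sum of integers between $10h$ and $20h$. Using these as gaps, we
  obtain a set $V\subseteq\Z$, of period $k$, that is a union of triples
  $\{z,z+h,z+3h\}$ whose consecutive starting points differ by between $10h$ and
  $20h$.

  Fix $j$, and choose one of these triples within $[m+2j-23h,\,m+2j]$. Reflect it
  by the map $y\mapsto m+4j-y$. The reflected triple has gaps $2h$ and $h$, in
  that order. Suppose that each of its elements is within $h/3$ of $V$. The three
  nearby elements of $V$ are then distinct and span less than $4h$, so they form
  one of the triples of $V$. But their first gap is at least $4h/3$, which is
  impossible. Hence the chosen triple has an element $y$ for which $m+4j-y$ is at
  distance more than $h/3$ from $V$. Let $r_j=\lfloor(m+2j-y)/2\rfloor$.

  For every $j$, the number $p_j=m+2j-2r_j$ is within $1$ of $V$, while
  $q_j=2j+2r_j=m+4j-p_j$ is at distance more than $h/3-1$ from $V$. Since $V$ has
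  period $k$, the difference
  \[q_j-p_i=2(j-i+r_i+r_j)-m\]
  is at distance more than $h/3-2=2w+3$ from every multiple of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  Let $H$ be a $2$-connected cubic graph with $w$ vertices and girth $g$. Let
  $B_0$ be obtained from $H$ by deleting an edge, whose ends we call the
  \emph{poles} of $B_0$. Form $B_{r+1}$ from two copies of $B_r$ and two new
  poles, by joining the first new pole to the first pole of each copy, and the
  second new pole to the second pole of each copy. Every path between the poles
  of $B_r$ has length between $2r+1$ and $2r+w-1$. Every cycle of $B_r$ has
  length between $g$ and $4r+2w$.

  Let $h=6w+15$ and $c(w)=48h+2w$. Suppose that $k>c(w)$, and take the integers
  $r_j$ from Lemma~\ref{lem:depths}. For $n\geq2$, start with disjoint paths
  $x_1\cdots x_n$ and $y_1\cdots y_n$. For each $j$, add a copy of $B_{r_j}$, and
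  join one pole to $x_j$ and the other to $y_j$. For $j\in\{1,n\}$, add a second
  copy in the same way. The resulting graph is cubic and $2$-connected.

  A cycle that does not lie within one copy passes through exactly two copies, at
  positions $i\leq j$ say. Its length is $2(j-i+r_i+r_j)+e$, where
  $6\leq e\leq2w+2$. By Lemma~\ref{lem:depths} this is not congruent to $m$
  modulo $k$. Every other cycle has length between $g$ and $c(w)$.

  Finally, fix a $2$-connected cubic graph $H'$ of girth greater than $c(4)$, let
  $w'$ be its number of vertices, and let $k_0=c(w')+1$. Let $k\geq k_0$ and
  assume that $0\leq m<k$. If $m>c(4)$, use $H=K_4$. If $m\leq c(4)$, use $H=H'$.
  In both cases no cycle has length $m$ modulo $k$, and $n$ may be arbitrarily
  large.
\end{proof}

\end{document}
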